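\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\CA{{\mathcal A}}
\newcommand\CE{{\mathcal E}}
\newcommand\CM{{\mathcal M}}
\newcommand\CO{{\mathcal O}}
\newcommand\CS{{\mathcal S}}
\newcommand\PP{{\mathbb P}^1}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Cyclic covers with prescribed $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Glass and Pries proved that, in odd characteristic $p$, the hyperelliptic curves of genus $g$ and $p$-rank $f$ form a non-empty locus of dimension $g-1+f$. We extend this theorem to double covers of curves of any genus, and to simple cyclic covers of any prime degree $\ell\neq p$. When the $p$-rank of the base and a Hasse--Witt invariant of the cover are both prescribed, every component of the resulting stratum has the expected dimension. No lower bound on $p$ is needed, and exactly five strata are empty. We also treat covers of a fixed curve. The main tool is a bound for the dimension of a family of covers in terms of the toric ranks of its limits.
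\end{abstract}

\section{Introduction}

In characteristic $p$, the principally polarized abelian varieties of dimension $g$ and $p$-rank $f$ form a stratum of codimension $g-f$ in $\CA_g$. Given a moduli space of curves, one would like to know which strata it meets, and whether it meets them in the same codimension. Faber and van der Geer \cite{FVdG} settled this for $\CM_g$. For $p$ odd, Glass and Pries \cite{GP} settled it for double covers of the projective line: the smooth hyperelliptic curves of genus $g$ and $p$-rank $f$ form a non-empty locus of pure dimension $g-1+f$. Here we allow the base to have any genus and the degree to be any prime $\ell\neq p$.

Let $X$ be a smooth curve of genus $h$. Let $L\not\simeq\CO_X$ be a line bundle of degree $r\geq0$, and let $B$ be a reduced effective divisor with $L^\ell\simeq\CO_X(B)$. These data define the {\it simple cyclic cover}
\[Y=\Spec(\CO_X\oplus L^{-1}\oplus\cdots\oplus L^{1-\ell})\to X.\]
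All double covers and all unramified $\ZZ/\ell$-covers have this form. For $2h-2+\ell r>0$, let $\CS_{h,r}$ be the moduli stack of such covers. It is smooth of dimension $3h-3+\ell r$.

Fix a power $q>1$ of $p$ with $q\equiv1\bmod\ell$. The $q$-th power Frobenius of $H^1(Y,\CO_Y)$ preserves the eigenspace $H^1(X,L^{-1})$, which has dimension $n=h-1+r$. Its stable rank $f'$ on this space is the (generalized) {\it Hasse--Witt invariant} of the cover. For $\ell=2$ it is the $p$-rank of the Prym variety. If $X$ has $p$-rank $f$ and $p$ generates $(\ZZ/\ell)^*$, then $Y$ has $p$-rank $f+(\ell-1)f'$. Let $\CS_{h,r}^{f,f'}$ be the stratum on which the two invariants equal $f$ and $f'$. Our main result is proved in Sections \ref{Sdim} and \ref{Sexist}.

\bigskip

\noindent{\bf Theorem \ref{Tmain}.} Let $0\leq f\leq h$ and $0\leq f'\leq h-1+r$. Every component of $\CS_{h,r}^{f,f'}$ has dimension
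\[h-2+(\ell-1)r+f+f'.\]
The stratum is empty in exactly the following cases:
\begin{description}
\item{a)} $\{\ell,p\}=\{2,3\}$, $(h,r)=(2,0)$, $f\leq1$ and $f'=0$;
\item{b)} $(\ell,p)=(2,3)$, $(h,r)=(1,1)$ and $f=f'=0$.
\end{description}

For $\ell=2$, the dimension equals $g-h-1+f+f'$, where $g$ is the genus of $Y$. The theorem of Glass and Pries is the case $h=0$. The case $h=1$ was treated by Chang, Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj and Singhal \cite{CDG}.

For unramified double covers, Ozman and Pries \cite{OP} showed that $h-2+f+f'$ is a lower bound for the dimension. They proved equality for every component when $f'\geq h-2$ (with a restriction for $p=3$), and for at least one component when $p\geq5$ and $f'\geq h/2-1$. Further components of this dimension were found in \cite{CEG} for $p\leq19$. For odd $\ell$, the generic Hasse--Witt invariants were studied by Bouw \cite{B}, and the $p$-rank strata for $h=0$ by Ozman, Pries and Weir \cite{OPW}. The main point of Theorem \ref{Tmain} is that it applies to every component, however small $p$ is compared with the genus.

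In Section \ref{Sfixed}, we keep the base curve fixed, as was done in \cite{CDG} for double covers of an elliptic curve.

\bigskip

\noindent{\bf Theorem \ref{Tfixed}.} Let $r\geq1$ and $0\leq f'\leq h-1+r$, and put $\rho=(\ell-1)r-h+1+f'$. Suppose either that $X$ is a general curve of genus $h$, or that $\ell=2$, $X$ is any curve of genus $h\geq2$, and $r\geq4h-4$. Then $X$ has a simple cyclic cover with $\ell r$ branch points and Hasse--Witt invariant $f'$ if and only if $\rho\geq0$. These covers form a locus of pure dimension $\rho$.

\bigskip

The proofs in \cite{FVdG} and \cite{GP} use induction on the boundary. This breaks down in general, because the boundary strata are too large. For example, attaching $\ell$ copies of a curve of genus $\gamma$ and $p$-rank $0$ along a fibre of $Y\to X$ adds $2\gamma-1$ moduli, while the expected dimension grows only by $\gamma$.

We instead prove a general bound, Theorem \ref{Tbound}, for complete families of covers whose generic fibre is smooth. Following an idea of Diaz \cite{D} and Looijenga \cite{L}, we cut down the family until $X$ has a function with one zero and one pole. An auxiliary curve and the non-archimedean Schwarz lemma then show that the divisor of fibres not of compact type is big (Section \ref{Sbound}). In Section \ref{Sfam}, we show that this forces the toric rank to jump many times.

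The loci in the two theorems above are defined over $\overline\FF_p$, as $X$ varies in moduli. It is therefore enough to work over $k=\overline\FF_p$, and we do so. Smooth curves are projective and connected unless stated otherwise. We often write line bundles additively.

\section{Complete families of stable curves}\label{Sfam}

In this section, a {\it family} over an integral projective variety $W$ is a morphism from $W$ to a finite product of stacks $\overline\CM_{g,m}$. Its fibres are thus stable pointed curves, possibly disconnected. The {\it toric rank} of a fibre is the first Betti number of its dual graph. The {\it depth} of the family is the largest $t$ for which there are irreducible closed subsets $W=W_0\supset W_1\supset\cdots\supset W_t$ with strictly increasing generic toric ranks.

Let $\psi_a$ be the cotangent line bundle at a marked point $a$. Let $\delta$ be the pull-back to $W$ of the sum of the classes $\delta_{\rm irr}$ of non-separating nodes. If the generic fibre is smooth, then $\delta$ is an effective divisor, whose support is the set of fibres not of compact type.

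\begin{lemma}\label{Lhodge}
Suppose that $W$ and the generic fibre are smooth. Let $a,a'$ be distinct marked points on one connected component. Let $\delta_{a,a'}$ be the pull-back of the sum of the boundary divisors whose node separates $a$ from $a'$. Then $\psi_a+\psi_{a'}-\delta_{a,a'}$ is pseudo-effective.
\end{lemma}

\begin{proof}
A divisor is pseudo-effective if it has non-negative degree on all curves meeting a given dense open set (\cite{BDPP}; see \cite[Section 2]{FL} for positive characteristic). So we may suppose that $W$ is a curve.

Work on the minimal resolution of the total space. Its fibres have $e=\deg\delta_{a,a'}$ nodes which separate $a$ from $a'$. For the $i$th such node, let $Z_i$ be the side of the fibre which contains $a$. Then $Z_i^2=-1$, $Z_i\cdot Z_j=0$ for $i\neq j$, and $(a-a')\cdot Z_i=1$. The divisor $D=a-a'+\sum Z_i$ has degree zero on the fibres. The Hodge index theorem gives $0\geq D^2=-\deg\psi_a-\deg\psi_{a'}+e$.
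\end{proof}

\begin{lemma}\label{Lglue}
Suppose that $W$ is smooth, and that the family is obtained by gluing pairs of marked points in a second family whose generic fibre is smooth. Let $\delta'$ be the class $\delta$ of the second family. Then $\delta'-\delta$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the dual graph of the generic fibre of the first family. Call two half-edges at a vertex $v$ equivalent if they lie in the same component of the space $\Gamma\setminus\{v\}$. Let $I$ be the set of half-edges whose class has at least two elements. These are the halves of the non-separating edges.

A separating node in the second family becomes non-separating after gluing exactly when it separates two equivalent half-edges. Let $\Delta$ be the pull-back of the sum of the corresponding boundary divisors. The formula for boundary classes under clutching \cite[XVII.3]{ACG} reads
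\[\delta=\delta'+\Delta-\sum_{a\in I}\psi_a.\]
Choose a permutation $a\mapsto a'$ of $I$ whose cycles are the equivalence classes. A node counted in $\Delta$ separates $a$ from $a'$ for at least two elements $a$. Hence $\sum_a\delta_{a,a'}-2\Delta$ is effective. So $2(\delta'-\delta)$ is the sum of an effective divisor and the classes $\psi_a+\psi_{a'}-\delta_{a,a'}$ of Lemma \ref{Lhodge}.
\end{proof}

\begin{proposition}\label{Pdepth}
If a family over $W$ has depth $t$ and $\delta$ is big, then $\dim W\leq t$.
\end{proposition}

\begin{proof}
We prove the following for every family, by induction on $d=\dim W$. For each line bundle $H$ there is a constant $c$ such that, for each integer $M\geq1$ and all $j$ sufficiently large in terms of $M$,
\begin{equation}\label{Egrowth}
h^0(W,jH+m\delta)\leq cM^tj^d\qquad\text{for }0\leq m\leq Mj.
\end{equation}
Taking $H=0$ and $m=Mj$ gives ${\rm vol}(\delta)M^d\leq d!\,cM^t$ for all $M$, which implies the proposition.

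The case $d=0$ is trivial. An alteration of $W$ does not decrease $h^0$ or increase the depth. Since clutching maps are finite, we may assume by \cite{dJ} that we are in the situation of Lemma \ref{Lglue}.

Put $N=\delta'-\delta$ and fix an ample class $A$. Then $A+2MN$ is big, so $\nu(A+2MN)$ is effective for some $\nu\geq1$. For $0\leq m\leq Mj$, the class $jA+mN$ is a non-negative multiple of $\nu(A+2MN)$ plus $j'A+m'N$, where $j'\geq j/2$ and $0\leq m'<2M\nu$. It is therefore effective for large $j$, and
\[h^0(jH+m\delta)\leq h^0(j(H+A)+m\delta').\]
The toric ranks of the two families differ by a constant, so their depths agree. We may thus assume that the generic fibre is smooth.

Write $\delta=V_1+\cdots+V_e$ as a sum of prime divisors, allowing repetitions. If $e=0$, then (\ref{Egrowth}) is clear. Otherwise the family over each $V_i$ has depth at most $t-1$. Put $E_i=V_1+\cdots+V_i$. Adding one prime divisor at a time gives
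\[h^0(W,jH+m\delta)\leq h^0(W,jH)+\sum_{\mu=0}^{m-1}\sum_{i=1}^e h^0(V_i,jH+\mu\delta+E_i).\]
For large $j$, the bundle $jA-E_i$ has a non-zero section on $V_i$. So each term of the double sum is at most $h^0(V_i,j(H+A)+\mu\delta)$. By induction, this is at most $c'M^{t-1}j^{d-1}$ with $c'$ independent of $M$. There are at most $eMj$ terms, and (\ref{Egrowth}) follows.
\end{proof}

\section{Cyclic covers with few degenerations}\label{Sbound}

Let $C=\ZZ/\ell$. In this section, $\pi:Y\to X$ is any $C$-cover of smooth curves, not necessarily simple. Let $h$ be the genus of $X$ and $b$ the number of branch points. The cover is given by an $\ell$th root of a rational function $u$ on $X$. A {\it block} is a non-empty set of branch points $P$ for which $\sum\ord_P(u)\equiv0\bmod\ell$.

\subsection{Two auxiliary curves}

We work over an algebraically closed field $K\supset k$. Suppose that $\phi:X\to\PP$ is separable with divisor $N(x_0-x_\infty)$, where $x_0$ and $x_\infty$ are not branch points of $\pi$. Let $z$ be the coordinate on $\PP$. What follows is a form of the polygonal construction for Prym varieties \cite{Do}.

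Let $G$ be the monodromy group of $\phi\pi:Y\to\PP$, acting on the set $\Omega$ of its $\ell N$ sheets. The group $C$ acts freely on $\Omega$ and commutes with $G$. For $i\in\{0,\infty\}$, choose a point $y_i$ above $x_i$. It corresponds to an orbit $A_i\subset\Omega$ of an inertia group above $z=i$, and $A_i$ maps bijectively to $\Omega/C$.

Let $z:T_i\to\PP$ be the smooth connected cover attached to the $G$-orbit of the subset $A_i$. Away from the branch locus, a point of $T_i$ is a set of $N$ points in a fibre of $\phi\pi$. Since inertia fixes $A_i$, we obtain a point $v_i\in T_i$ above $z=i$ at which $T_i\to\PP$ is \'etale. Let $\Sigma_i$ be the set of all zeros and poles of $z$ on $T_i$. The degree of $T_i\to\PP$ is at least two because $G$ is transitive on $\Omega$. Hence $|\Sigma_i|\geq3$, and $(T_i,\Sigma_i)$ is a stable pointed curve.

\begin{lemma}\label{Lclosure}
Suppose that the monodromy group of $\phi$ is primitive, and that $N=1$ or $N>4h+b$. Then $T_0\to\PP$ and $Y\to\PP$ have the same Galois closure.
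\end{lemma}

\begin{proof}
Let $G_0$ be the kernel of the action of $G$ on the orbit of $A_0$. Since $G_0$ is normal, it acts either trivially or transitively on $\Omega/C$. In the first case it fixes $A_0$ pointwise and commutes with $C$, so $G_0=1$ as required.

In the second case, with $N>1$, the orbits of $G_0$ are the $\ell$ translates of $A_0$ by $C$, and $G$ permutes them. Then $T_0\to\PP$ is a $C$-cover, and $Y$ is the normalization of $X\times_{\PP}T_0$. The tame cover $T_0\to\PP$ has at least two branch points and is unramified above $0$. So it has a branch point $c\neq0,\infty$. Each point of $\phi^{-1}(c)$ at which $\phi$ is unramified is a branch point of $\pi$. The Riemann--Hurwitz formula now gives
\[2h-2\geq-2N+2(N-1)+(N-b)/2.\]
This contradicts $N>4h+b$.
\end{proof}

Now suppose that $K$ is complete for a non-trivial non-archimedean absolute value, with $|K^*|$ countable. The stable model of $(T_i,\Sigma_i)$ defines a norm on the cotangent line of $T_i$ at $v_i$.

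\begin{lemma}\label{Lschwarz}
Suppose that $Y$ has reduction of compact type, and that the branch points of $\pi$ are partitioned into blocks on each of which $|\phi|$ is constant. Then
\[\|dz\|_{v_0}\cdot\|d(1/z)\|_{v_\infty}\geq1.\]
\end{lemma}

\begin{proof}
We use the structure theory of Berkovich curves \cite{BPR}. The Jacobians of $Y$ and $X$ have good reduction, so $Y^{\rm an}$ and $X^{\rm an}$ are trees. Let $\Phi\subset Y^{\rm an}$ be the fixed set of $C$. As for any group of prime order acting on a tree, $\Phi$ is non-empty and connected, and the path between two distinct points of an orbit meets $\Phi$.

We claim that $|\phi\pi|$ is constant on $\Phi$. If not, it takes a finite positive value $R\notin|K^*|$ there. By the slope formula, $|\phi|$ increases strictly along the path from $x_0$ to $x_\infty$ and is locally constant off this path. So there is a single point $w\in X^{\rm an}$ with $|\phi(w)|=R$. It has type 3, and the two components of its complement are $\{|\phi|<R\}$ and $\{|\phi|>R\}$.

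Each block lies in one of these components. Thus the part of ${\rm div}(u)$ in either component has degree divisible by $\ell$. Up to sign, this degree is the slope of $\log|u|$ at $w$. Since $\ell\neq p$, the function $u$ is an $\ell$th power on a small annulus around $w$. So $w$ has $\ell$ preimages, which contradicts $w\in\pi(\Phi)$.

Let $R$ now be the value of $|\phi\pi|$ on $\Phi$. We have $0<R<\infty$ since $x_0$ and $x_\infty$ are not branch points. Put $D=\{|z|<R\}$. The preimage of $D$ in $Y^{\rm an}$ avoids $\Phi$, so the $\ell$ points above $x_0$ lie in distinct components of it. The component containing $y_0$ is therefore finite of degree $N$ over $D$. Its fibres define a section of $T_0\to\PP$ over $D$ minus the branch locus. Since $T_0\to\PP$ is finite, the section extends to $D$, and it sends $0$ to $v_0$.

The image of this section is an open disc containing exactly one point of $\Sigma_0$. Such a disc contains no vertex of the stable model of $(T_0,\Sigma_0)$ \cite[Section 4]{BPR}, so it lies in the residue disc of $v_0$. Let $\zeta$ identify that residue disc with the open unit disc, with $\zeta(v_0)=0$. Then $\|d\zeta\|_{v_0}=1$. The series $\zeta=c_1z+c_2z^2+\cdots$ is bounded by $1$ on $D$, so $|c_1|R\leq1$. Hence $\|dz\|_{v_0}\geq R$. The same argument over $\{|z|>R\}$ gives $\|d(1/z)\|_{v_\infty}\geq1/R$.
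\end{proof}

\subsection{The dimension bound}

Consider $C$-covers $Y\to X$ of smooth curves over an integral variety $S$, branched along $b$ disjoint sections, where $2h-2+b>0$. We say that they have {\it maximal variation} if $S\to\CM_{h,b}$ is quasi-finite.

\begin{theorem}\label{Tbound}
Suppose that the covers have maximal variation and that their branch points can be partitioned into $s$ blocks. Suppose that $Y$, marked by its ramification points, extends to a family of depth $t$ over a projective compactification $W$ of $S$. Then
\[\dim S\leq h-2+b-s+t.\]
\end{theorem}

\begin{proof}
{\it Step 1: a function on one fibre.} Fix a $k$-point of $S$, with fibre $Y\to X$. We choose distinct points $x_0,x_\infty\in X(k)$ outside the branch locus. Since $k=\overline\FF_p$, the class of $x_0-x_\infty$ has finite order $N$. If $h=0$, any choice will do, and $N=1$.

Suppose $h\geq1$. The field $k(X)$ has only finitely many separable subfields of positive genus and bounded index \cite{Ka}. So we can choose $x_0$ such that no separable map of degree at most $h$ from $X$ to a curve of positive genus is ramified at $x_0$. We then choose $x_\infty$ with $N>4h+b$, which excludes only finitely many points.

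Let $\phi$ have divisor $N(x_0-x_\infty)$. It is not a $p$th power, so it is separable. Suppose that it factors through a map $X\to X'$ of degree $e$ with $1<e<N$. This map is totally ramified at $x_0$ and $x_\infty$. If $X'$ is rational, then $e(x_0-x_\infty)\sim0$, which is impossible. Otherwise the Riemann--Hurwitz formula gives $e\leq h$, contrary to the choice of $x_0$. So the monodromy group of $\phi$ is primitive.

\smallskip
{\it Step 2: cutting down.} The fibres over $S$, together with two distinct unbranched points of $X$, form a variety of dimension $\dim S+2$. Near the point chosen in Step 1, the condition $N(x_0-x_\infty)\sim0$ is given by $h$ equations. On their reduced zero locus, $\phi$ extends locally. We require further that the ratios $\phi(P)/\phi(P')$, for $P$ and $P'$ in the same block, keep their initial values in $k^*$. This takes $b-s$ more equations. Let $S'$ be a component of the resulting locus through the chosen point. Then
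\[\dim S'\geq\dim S+2-h-(b-s),\]
and it suffices to show that $\dim S'\leq t$.

Let $K$ be an algebraic closure of $k(S')$. Over $K$, the function $\phi$ is separable. Its monodromy group contains that of the chosen fibre, so it is primitive. Form the pointed curves $(T_i,\Sigma_i)$ over $K$. There is a smooth projective variety $W'$ mapping to $W$, with $k(W')$ finite over $k(S')$, such that all these data are defined over $k(W')$ and both $(T_i,\Sigma_i)$ extend to stable families over $W'$.

\smallskip
{\it Step 3: positivity.} We claim that the moduli map of $(T_0,\Sigma_0)$ is generically finite on $W'$. Suppose that $(T_0,\Sigma_0)$ is defined over an algebraically closed field $K_0$ with $k\subset K_0\subset K$. The divisor of $z$ is supported on $\Sigma_0$, so a constant multiple of $z$ is defined over $K_0$. By Lemma \ref{Lclosure}, the tower $Y\to X\to\PP$ is then defined over $K_0$. So is the curve $X$ marked by $x_0$, $x_\infty$ and the branch points. Since $S'\to\CM_{h,b+2}$ is quasi-finite, $K_0=K$. This proves the claim.

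By a theorem of Keel \cite[Theorem 0.4]{Ke}, each class $\psi$ on $\overline\CM_{g,m}$ is nef, and is big on every subvariety not contained in the boundary. Hence $\Psi=\psi_{v_0}+\psi_{v_\infty}$ is big on $W'$.

Let $\delta$ be the divisor on $W'$ attached to the family $Y$. Consider the non-zero rational section $\sigma=dz|_{v_0}\otimes d(1/z)|_{v_\infty}$ of $\Psi$. Let $V$ be a prime divisor of $W'$ not contained in the support of $\delta$. For the valuation defined by $V$, the curve $Y$ has reduction of compact type and $|\phi|$ is constant on blocks. Lemma \ref{Lschwarz} gives $\ord_V(\sigma)\leq0$.

It follows that ${\rm div}(\sigma)\leq m\delta$ for some $m>0$, so $\delta$ is big. The family $Y$ over $W'$ has depth at most $t$. By Proposition \ref{Pdepth}, $\dim S'=\dim W'\leq t$.
\end{proof}

For $b=t=0$, this includes Diaz's bound $h-2$ for complete subvarieties of $\CM_h$, which Looijenga \cite{L} proved in positive characteristic.

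\section{The dimension of the strata}\label{Sdim}

Fix a non-trivial character $\chi:C\to k^*$. For any $C$-cover, the Hasse--Witt invariant is the stable rank of the $q$-th power Frobenius on the $\chi$-eigenspace of $H^1(Y,\CO_Y)$. For simple covers, we let $C$ act on $L^{-1}$ by $\chi$. Theorem \ref{Tbound} gives the following upper bound.

\begin{proposition}\label{Pupper}
Consider $C$-covers of maximal variation over $S$, whose $b$ branch points can be partitioned into $s$ blocks. Suppose that the base curves have $p$-rank at most $f$ and the covers have Hasse--Witt invariant at most $f'$. Then $\dim S\leq h-2+b-s+f+f'$. In all cases,
\[\dim S\leq h-2+\tfrac{\ell-1}{\ell}\,b+f+f'.\]
\end{proposition}

\begin{proof}
After replacing $S$ by a quasi-finite cover of a dense open subset, we may extend $Y$ and its $C$-action to a stable family over a normal projective variety $W$. If $\Gamma$ is the dual graph of a geometric fibre $Y_w$, then
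\[H^1(\Gamma,\QQ)\simeq\QQ^\alpha\oplus\QQ(\zeta_\ell)^\beta\]
as a representation of $C$. Neither $\alpha$ nor $\beta$ decreases under specialization.

The space $H^1(\Gamma,k)$ embeds equivariantly in the part of $H^1(Y_w,\CO)$ on which Frobenius is bijective. The stable rank on each eigenspace does not increase under specialization. So $\alpha\leq f$ and $\beta\leq f'$. Each jump of the toric rank increases $\alpha+\beta$, so the depth is at most $f+f'$. This proves the first inequality.

Any sequence of $\ell$ residues modulo $\ell$ has a non-empty subsequence with sum zero. So there is always a partition into blocks of size at most $\ell$, and for it $s\geq b/\ell$.
\end{proof}

Part (i) of the next lemma is the usual purity statement for $p$-ranks. Part (ii) will be needed in Section \ref{Sfixed}. It is analogous to van der Geer's formula for the $p$-rank loci in $\CA_g$ \cite{vdG}.

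\begin{lemma}\label{Lrank}
Let $\CE$ be a vector bundle of rank $n$ on an integral variety $S$, with a $q$-linear endomorphism $\varphi$. For $0\leq m\leq n$, let $Z_m$ be the closed set where $\varphi$ has stable rank at most $n-m$.
\begin{description}
\item{i)} Every component of $Z_m$ has codimension at most $m$.
\item{ii)} If $c_m(\CE)\cap[S]$ is non-zero in the rational Chow group, then $Z_m\neq\emptyset$.
\end{description}
\end{lemma}

\begin{proof}
A $q$-linear map of $k^n$ has stable rank at most $n-m$ exactly when there is a flag $0=E_0\subset\cdots\subset E_m$ with $\dim E_i=i$ and $\varphi(E_i)\subset E_{i-1}$. The pairs consisting of a map and such a flag form a vector bundle over the flag variety, of total dimension $n^2-m$. The flag is unique when $\varphi$ has rank $n-1$. So these maps form an irreducible subvariety of codimension $m$ in the smooth variety of matrices. Pulling back by local trivializations of $\CE$ gives (i).

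For (ii), we show by induction on $m$ that $c_m(\CE)\cap\alpha$ comes from $Z_m$, for any base scheme of finite type and any rational cycle class $\alpha$. The case $m=0$ is trivial. Let ${\rm pr}:P\to S$ be the bundle of lines in $\CE$. Put $\zeta=c_1(\CO(1))$ and ${\mathcal Q}=\CE/\CO(-1)$.

The restriction of $\varphi$ to $\CO(-1)$ is a section of $\CE(q)$. On its zero scheme, $\varphi$ induces an endomorphism of ${\mathcal Q}$ with the same stable rank. By induction, $c_{m-1}({\mathcal Q})c_n(\CE(q))\cap{\rm pr}^*\alpha$ comes from ${\rm pr}^{-1}(Z_m)$. The relation $\sum_i c_i(\CE)\zeta^{n-i}=0$ gives
\[c_n(\CE(q))=\sum_{i=1}^n(q^{n-i}-q^n)c_i(\CE)\zeta^{n-i}.\]
For $1\leq i\leq n$, the class ${\rm pr}_*(\zeta^{n-i}c_{m-1}({\mathcal Q}))$ is $1$ if $i=m$ and $0$ otherwise. Hence $(q^{n-m}-q^n)c_m(\CE)\cap\alpha$ comes from $Z_m$.
\end{proof}

\begin{theorem}\label{Tpure}
Let $0\leq f\leq h$ and $0\leq f'\leq n$. Let $V^{f,f'}\subset\CS_{h,r}$ be the closed locus where the two invariants are at most $f$ and $f'$. Every component of $V^{f,f'}$ has dimension $h-2+(\ell-1)r+f+f'$, and $\CS_{h,r}^{f,f'}$ is open and dense in $V^{f,f'}$.
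\end{theorem}

\begin{proof}
Apply Lemma \ref{Lrank}(i) on an \'etale chart, first to $H^1(X,\CO_X)$ and then to $H^1(X,L^{-1})$. Every component has dimension at least
\[3h-3+\ell r-(h-f)-(n-f')=h-2+(\ell-1)r+f+f'.\]
Proposition \ref{Pupper}, with $b=\ell r$, gives the opposite inequality. The loci with smaller invariants have smaller dimension, which proves the last assertion.
\end{proof}

\section{Covers of a fixed curve}\label{Sfixed}

Fix a smooth curve $X$ of genus $h$ and an integer $r\geq1$. Let $\CS_X$ be the scheme of pairs $(B,L)$, where $B$ is an effective divisor of degree $\ell r$, not necessarily reduced, and $L^\ell\simeq\CO_X(B)$. It is finite and \'etale over the symmetric power $X^{(\ell r)}$. The divisor $B$ defines a map $L^{-q}\to L^{-1}$ up to a scalar, and hence a $q$-linear endomorphism of $H^1(X,L^{-1})$. Let $\sigma(B,L)$ be its stable rank. For reduced $B$, this is the Hasse--Witt invariant. For $0\leq f'\leq n$, put
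\[\rho=\ell r-(n-f')=(\ell-1)r-h+1+f'.\]

\begin{lemma}\label{Lchern}
If $\rho\geq0$, then the locus $\{\sigma\leq f'\}\subset\CS_X$ is non-empty, and each of its components has dimension at least $\rho$.
\end{lemma}

\begin{proof}
Over a suitable finite cover of any component of $\CS_X$, there is a universal bundle ${\mathcal L}$ whose $\ell$th power is the bundle of the universal divisor. Let $\CE$ be the bundle with fibres $H^1(X,L^{-1})$, and put $m=n-f'\leq\ell r$. By Lemma \ref{Lrank}, it suffices to show that $c_m(\CE^\vee)\neq0$.

We use the standard cohomology classes on $X\times X^{(\ell r)}$ from \cite[VIII.2]{ACGH}. The universal divisor has class $\ell r\eta+\gamma+x$, where $\eta^2=\eta\gamma=0$ and $\gamma^2=-2\eta\theta$. Also $x^{\ell r-i}\theta^i/i!=\binom hi$ for $i\leq\ell r$. By Grothendieck--Riemann--Roch, ${\rm ch}(\CE^\vee)=e^{x/\ell}(n-\theta/\ell^2)$. So the Chern polynomial of $\CE^\vee$ is
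\[(1+\tau x/\ell)^n\exp\Bigl(\frac{-\tau\theta/\ell^2}{1+\tau x/\ell}\Bigr).\]
Up to the degree of the cover, $c_m(\CE^\vee)x^{\ell r-m}$ is therefore the coefficient of $\tau^m$ in
\[(1+\tau/\ell)^{r-1}\bigl(1+(\ell-1)\tau/\ell^2\bigr)^h.\]
This coefficient is positive because $m\leq n=r-1+h$.
\end{proof}

We must show that most of these divisors $B$ are reduced. Write $B=B'+\ell D$, where $B'$ and $D$ are effective and $B'$ has multiplicities less than $\ell$. Put $L'=L(-D)$. Let $b'$ be the number of points in the support of $B'$, and let $j$ be the number of other points in the support of $B$. Unless $L'\simeq\CO_X$, the pair $(B',L')$ defines a connected $C$-cover of smooth curves. It has $b'$ branch points and $\chi$-eigensheaf $L'^{-1}$. Let $f''$ be its Hasse--Witt invariant.

\begin{lemma}\label{Lsing}
If $L'\not\simeq\CO_X$, then $\sigma(B,L)=f''+j$. If $L'\simeq\CO_X$, then $\sigma(B,L)=f+j-1$, where $f$ is the $p$-rank of $X$.
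\end{lemma}

\begin{proof}
The sequence $0\to L^{-1}\to L'^{-1}\to L'^{-1}|_D\to0$ is compatible with the $q$-linear maps. On the last term, the stable rank is $0$ at points of $B'$ and $1$ at the other points of $D$. Stable ranks are additive in exact sequences, so the result follows from the cohomology sequence.
\end{proof}

For general $X$, Proposition \ref{Pupper} will supply the upper bounds that we need. For arbitrary $X$, we use the following estimate.

\begin{lemma}\label{Ltangent}
Suppose $\ell=2$, $h\geq2$ and $r\geq0$. The double covers of $X$ with $2r$ branch points and Hasse--Witt invariant $f'$ form a locus of dimension at most $f'+\max(r+1-h,\ r/2+h-1)$.
\end{lemma}

\begin{proof}
This is clear if $r=0$ or $f'=n$, so assume otherwise. Let $S$ be a reduced component of the locus. Let $K$ be a finite separable extension of $k(S)$ over which the cover $Y$ and its branch points $P_i$ are defined. Choose $x\in k(X)$ which is regular and \'etale at each $P_i$, and put $e_i=x(P_i)$. The space $T={\rm Der}_k(K)$ has dimension $\dim S$, and an element $\xi\in T$ is determined by the values $\xi(e_i)$.

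Let $H$ be the anti-invariant part of $H^1_{\rm dR}(Y/K)$, with its Gauss--Manin connection $\nabla$. Let $H'\subset H$ be the subspace of regular differentials. For $i\geq1$, let $H_i$ be the span of the image of the $i$th power of Frobenius. It is spanned by horizontal elements. We have $\dim H_1=n$ and
\[\dim H_{i+1}=\dim H_i-\dim(H_i\cap H').\]
The $H_i$ decrease to a space $H_\infty$ of dimension $f'<n$. For the last $i$ with $H_i\neq H_\infty$, it follows that $H_i=H_\infty\oplus(H_i\cap H')$. Projecting a horizontal element of $H_i\setminus H_\infty$ to $H'$ gives a differential $\omega\neq0$ with $\nabla_\xi\omega\in H_\infty$ for all $\xi$. So $T'=\{\xi:\nabla_\xi\omega=0\}$ has codimension at most $f'$ in $T$.

Let $\xi\in T'$, and let $v$ be its extension to $K(Y)$ which kills $k(X)$. Choose regular lifts $v_a$ of $\xi$ on an affine cover of $Y$. The class $\nabla_\xi\omega$ is represented by the cocycle $({\rm Lie}_{v_a}\omega,\langle v_a-v_b,\omega\rangle)$. Hence there are regular functions $u_a$, unique up to a common constant, with $du_a={\rm Lie}_{v_a}\omega$ and $u_a-u_b=\langle v_a-v_b,\omega\rangle$. The functions $u_a+\langle v-v_a,\omega\rangle$ glue to a rational function on $Y$. Its anti-invariant part $u_\xi$ is linear in $\xi$ and satisfies $du_\xi={\rm Lie}_v\omega$. It is regular except for at most simple poles at the ramification points, so $u_\xi\in H^0(X_K,L)$.

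Above $P_i$, take a formal parameter $w$ with $w^2=x-e_i$, extending $K$ separably if necessary. Write $\omega=(cw^{2m_i}+\cdots)\,dw$ with $c\neq0$. Then
\[du_\xi=\bigl(-\tfrac{2m_i-1}{2}\,c\,\xi(e_i)w^{2m_i-2}+\cdots\bigr)\,dw.\]
For $\nu=1,2$, let $B_\nu$ be the sum of the $P_i$ with $m_i\geq\nu$, and let $b_\nu$ be its degree. Since $u_\xi$ is odd in $w$, the formula shows that $u_\xi$ is a section of $M=L(-B_1-B_2)$. It also shows that if $u_\xi=0$, then $\xi(e_i)=0$ whenever $m_i\leq1$. Hence $\dim T'\leq h^0(M)+b_2$.

We have $2b_2\leq\sum m_i\leq2h-2+r$ and $\deg M\leq r-2b_2$. If $h^0(M)=0$, then $\dim T'\leq r/2+h-1$. If $h^1(M)=0$, then $\dim T'\leq r+1-h$. In the remaining case, Clifford's theorem gives $\dim T'\leq r/2+1\leq r/2+h-1$.
\end{proof}

\begin{theorem}\label{Tfixed}
Let $r\geq1$ and $0\leq f'\leq h-1+r$. Suppose either that $X$ is a general curve of genus $h\geq0$, or that $\ell=2$, $X$ is any curve of genus $h\geq2$, and $r\geq4h-4$. Then $X$ has a simple cyclic cover with $\ell r$ branch points and Hasse--Witt invariant $f'$ if and only if $\rho\geq0$. These covers form a locus of pure dimension $\rho$ in $\CS_X$.
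\end{theorem}

\begin{proof}
We show that the part of $\{\sigma\leq f'\}$ where $B$ is reduced has dimension at most $\rho$, and that the rest has dimension less than $\rho$. (A set of negative dimension is empty.) Applying this to $f'$ and $f'-1$, the theorem follows from Lemma \ref{Lchern}.

Suppose that $X$ is general, and in particular ordinary. Apply Proposition \ref{Pupper} with $f=h$, and subtract the $3h-3$ moduli of $X$, counting automorphisms negatively when $h\leq1$. For each $b'\leq\ell r$, the connected $C$-covers of $X$ with $b'$ branch points and invariant $f''$ then form a set of dimension at most
\[\tfrac{\ell-1}{\ell}\,b'-h+1+f''.\]
This bound is also clear in the unstable cases $(h,b')=(0,2)$ and $(1,0)$.

By Lemma \ref{Lsing}, the pairs with $\sigma\leq f'$, $L'\not\simeq\CO_X$ and given $b'$ form a set of dimension at most $\frac{\ell-1}{\ell}b'-h+1+f'$. This number equals $\rho$ if $B$ is reduced, and is smaller otherwise. The pairs with $L'\simeq\CO_X$ depend on $j\leq f'+1-h<\rho$ parameters.

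In the second case, use Lemma \ref{Ltangent} instead. The maximum in that lemma is strictly increasing in $r$, and equals $r+1-h$ for $r\geq4h-4$. This handles the pairs with $L'\not\simeq\CO_X$ in the same way. The other pairs depend on $j\leq f'+1$ parameters, and $f'+1<\rho$ because $r>h$.
\end{proof}

We do not know whether the bound $4h-4$ is optimal.

\section{Covers with prescribed $p$-rank}\label{Sexist}

By Theorem \ref{Tpure}, all strata of $\CS_{h,r}$ are non-empty as soon as $\CS_{h,r}^{0,0}$ is. We construct points of this stratum by induction on $h$. The deformation is carried out in $\CA_g$, where the position of an elliptic tail does not count as a parameter.

\begin{proposition}\label{Ptail}
Suppose $2h-2+\ell r>0$. If $\CS_{h,r}^{0,0}$ is non-empty, then so is $\CS_{h+1,r}^{0,0}$.
\end{proposition}

\begin{proof}
Put $d=h-2+(\ell-1)r=\dim\CS_{h,r}^{0,0}$, and take $Y_1\to X_1$ in this stratum. Attach $\ell$ copies of a supersingular elliptic curve $E$ to $Y_1$ along a free orbit of $C$. The resulting stable curve $Y_0$ has compact type; let $g$ be its genus. The action of $C$ on $Y_0$ is tame and is free on the nodes. So $Y_0$ has an equivariant smoothing \cite{BR}, and this lies in $\CS_{h+1,r}$.

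Let $A$ be the moduli scheme of principally polarized abelian varieties of dimension $g$ with a $C$-action and an auxiliary level structure. It is finite over $\CA_g$. The Torelli map to $A$, from stable curves of compact type with the same structures, is proper. Let $Z\subset A$ be the image of a component of the closure of $\CS_{h+1,r}$ through $Y_0$. Then $Z$ is closed and irreducible of dimension $3h+\ell r$.

Both invariants vanish at $\Jac(Y_0)=\Jac(Y_1)\times E^\ell$. By Lemma \ref{Lrank}(i), they vanish on an irreducible subvariety $Z_0\subset Z$ through this point with
\[\dim Z_0\geq3h+\ell r-(h+1)-(h+r)=d+1.\]
Let $Y$ be a curve in the chosen component above the geometric generic point of $Z_0$. It suffices to show that $Y$ is smooth.

Suppose not. Then $\Jac(Y)$ is the product of the Jacobians of at least two components of positive genus. A principally polarized abelian variety decomposes uniquely into indecomposable factors. So specialization gives a $C$-invariant partition of the $\ell+1$ factors of $\Jac(Y_1)\times E^\ell$ into at least two parts. Since $\ell$ is prime, $\Jac(Y_1)$ is a part by itself, and the copies of $E$ form either $\ell$ parts or one part.

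The component of $Y$ corresponding to $\Jac(Y_1)$ has at most $d$ moduli. Indeed, if its genus is at least two, it specializes equivariantly to $Y_1$ and so lies in $\CS_{h,r}^{0,0}$. If its genus is one, then $(\ell,h,r)$ is $(2,0,2)$ or $(3,0,1)$. Its Jacobian is then supersingular or has an automorphism of order three, and has no moduli.

If the copies of $E$ form $\ell$ parts, the corresponding components are elliptic curves permuted by $C$. They are supersingular because $f=0$. If they form one part, the corresponding component has genus $\ell$ and is a $C$-cover of a curve of genus one. This cover has two branch points, and both of its invariants are zero. By Proposition \ref{Pupper}, it has no moduli. In either case $\dim Z_0\leq d$, a contradiction.
\end{proof}

The next lemma starts the induction for unramified covers. For $\ell=2$, the count in its proof is due to Faber and van der Geer \cite[Theorem 6.1]{FVdG}.

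\begin{lemma}\label{Lgenus2}
If $\{\ell,p\}\neq\{2,3\}$, then $\CS_{2,0}^{0,0}$ is non-empty.
\end{lemma}

\begin{proof}
The $p$-rank zero locus in $\overline\CM_2$ is a complete curve \cite{FVdG}. So there is a non-isotrivial, generically smooth family $\varpi:{\mathcal X}\to W$ of stable curves of genus two and $p$-rank zero over a smooth projective curve. Let $\lambda>0$ be the degree of its Hodge bundle. Mumford's relation $10\lambda=\delta_{\rm irr}+2\delta_1$ gives $\deg\delta_1=5\lambda$.

After a finite base change, each of the $\ell^4-1$ classes of order $\ell$ in the Jacobian is represented by a bundle $\eta$ on ${\mathcal X}$ with $\eta^\ell\simeq\CO$. The sheaf $R^1\varpi_*\eta$ is a line bundle, of degree $-\lambda$ by Riemann--Roch. The Frobenius map $(R^1\varpi_*\eta)^p\to R^1\varpi_*(\eta^p)$ is thus a section $s_\eta$ of a bundle of degree $(p-1)\lambda$. A zero of $s_\eta$ at a smooth fibre gives a point of $\CS_{2,0}^{0,0}$. Suppose that no $s_\eta$ has such a zero.

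A singular fibre is a union $E_1\cup E_2$ of supersingular elliptic curves. Its deformation space equals that of the principally polarized surface $E_1\times E_2$. This space has coordinates $u_{11},u_{12},u_{22}$ such that $\delta_1$ is given by $u_{12}=0$, and such that the Hasse--Witt matrix is the symmetric matrix $(u_{ij})$ to first order \cite{NO}. Along $W$, the leading coefficient $U$ of this matrix satisfies $UU^{(p)}=0$. Hence $U=(a_ia_j)$ with $(a_1,a_2)\neq0$ and $a_1^{p+1}+a_2^{p+1}=0$. So all three coordinates vanish to the same order on $W$.

If $\eta$ is non-trivial on both $E_i$, then $H^1(\eta)$ is the fibre of $\eta$ at the node, and $s_\eta$ does not vanish. There are $2(\ell^2-1)$ other classes. Suppose that $\eta$ is trivial on $E_2$, and regard $s_\eta$ as a function on the deformation space. On $u_{12}=0$, it is a unit times the Hasse invariant of $E_2$. So its linear term is $cu_{22}+c'u_{12}$ with $c\neq0$.

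The curve $E_2$ has an automorphism acting non-trivially on its tangent line, of order two if $p$ is odd and of order three if $p=2$. This automorphism preserves $\eta$, and hence the ideal $(s_\eta)$. To first order it multiplies $u_{12}$ and $u_{22}$ by $\zeta$ and $\zeta^2$, for some $\zeta\neq1$. Thus $c'=0$, and $s_\eta$ vanishes on $W$ to the same order as $\delta_1$.

Summing over all $\eta$ gives $(\ell^4-1)(p-1)\lambda=2(\ell^2-1)\cdot5\lambda$. So $(\ell^2+1)(p-1)=10$, which forces $\{\ell,p\}=\{2,3\}$.
\end{proof}

\begin{lemma}\label{Lexamples}
The stratum $\CS_{h,r}^{0,0}$ is non-empty when $(\ell,p,h,r)$ is $(2,3,2,1)$, $(2,3,3,0)$ or $(3,2,3,0)$.
\end{lemma}

\begin{proof}
On a hyperelliptic curve, put $\omega_j=x^{j-1}dx/y$. For the first case, take $Y:y^2=x^{10}-1$ with the involution $x\mapsto-x$. The Cartier operator acts, up to sign, by $\omega_3\mapsto\omega_1\mapsto0$ and $\omega_2\mapsto\omega_4\mapsto0$. So $Y$ has $3$-rank zero.

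The second case is known from \cite{CEG}. For a short example, let $i^2=-1$ and let $Y$ be the fibre product over the $x$-line of the supersingular curves $y_1^2=x^3-x$ and $y_2^2=x^4+i$. It is an unramified double cover of $X:y^2=(x^3-x)(x^4+i)$, whose Prym variety is isogenous to the product of these two curves. On $X$, the Cartier operator acts by $\omega_1\mapsto-\omega_2$ and $\omega_2\mapsto i\omega_1+\omega_3\mapsto0$. So it is nilpotent.

For the third case, take the curve $y^3=x^9+1$ of genus seven. It is a quotient of the Fermat curve of degree $2^3+1$, so it is supersingular in characteristic two. The automorphism $(x,y)\mapsto(\zeta_3x,\zeta_3y)$ has no fixed points.
\end{proof}

We can now complete the proof of the main theorem.

\begin{theorem}\label{Tmain}
Let $\ell\neq p$ be primes and suppose $2h-2+\ell r>0$. Let $0\leq f\leq h$ and $0\leq f'\leq h-1+r$. Every component of $\CS_{h,r}^{f,f'}$ has dimension $h-2+(\ell-1)r+f+f'$. The stratum is empty in exactly the following cases:
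\begin{description}
\item{a)} $\{\ell,p\}=\{2,3\}$, $(h,r)=(2,0)$, $f\leq1$ and $f'=0$;
\item{b)} $(\ell,p)=(2,3)$, $(h,r)=(1,1)$ and $f=f'=0$.
\end{description}
\end{theorem}

\begin{proof}
Theorem \ref{Tpure} gives the dimension. By that theorem and Proposition \ref{Ptail}, a point of $\CS_{h_0,r}^{0,0}$ shows that all strata with the same $r$ and with $h\geq h_0$ are non-empty. If $\ell r\geq3$, Theorem \ref{Tfixed} for $X=\PP$ provides such a point with $h_0=0$.

Suppose $\ell=2$ and $r=1$. The curves $Y$ occurring in $\CS_{1,1}$ are the normalized fibre products of two Legendre curves with distinct parameters, as in \cite{GP}. The invariants $f$ and $f'$ are the $p$-ranks of these two curves. There are $(p-1)/2$ supersingular parameters \cite{I}. So we can take $h_0=1$ if $p\geq5$. If $p=3$, exactly the pair $(0,0)$ is missing for $h=1$, and Lemma \ref{Lexamples} allows us to take $h_0=2$.

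Suppose $r=0$. By Lemmas \ref{Lgenus2} and \ref{Lexamples}, only the case $h=2$ with $\{\ell,p\}=\{2,3\}$ remains. Here $f'\in\{0,1\}$, the generic pair is $(2,1)$, and smooth curves of genus two exist with every $p$-rank. So it suffices to show that $f'=0$ occurs and that it forces $f=2$.

For $(\ell,p)=(2,3)$, this goes back to \cite[Example 7.1]{FVdG}. The Prym variety is the elliptic curve branched at four of the six branch points of $X\to\PP$. The covers with $f'=0$ therefore come from the curves $X:y^2=(x^3-x)(x-a)(x-a')$, with $a\neq a'$ outside $\FF_3$. The Cartier--Manin matrix of $X$ has determinant $-(a-a')^2\neq0$, so $f=2$.

For $(\ell,p)=(3,2)$, the composite $Y\to X\to\PP$ is an $S_3$-cover with inertia groups of order two. The quotient $E$ of $Y$ by a transposition has genus one, and $\Jac(Y)$ is isogenous to $\Jac(X)\times E^2$. By the Deuring--Shafarevich formula for $X$, the triple cover $E\to\PP$ has exactly $f+1$ ramification points.

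If $f'=0$, then $E$ is supersingular. We may then take $E$ to be the cubic $x^3+y^3+z^3=0$ and the map to be projection from a point $(a:b:c)\notin E$. The ramification points are cut out by the line $\sqrt a\,x+\sqrt b\,y+\sqrt c\,z=0$. This line is tangent to $E$ only if $(a:b:c)\in E$. So there are three ramification points, and $f=2$. Conversely, a general such projection has no totally ramified point. Its Galois closure is then an unramified $C$-cover of a curve of genus two, with $f'=0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{Tpure} also applies to a cover which is not simple, provided that its branch points can be partitioned into $\deg L$ blocks, where $L^{-1}$ is the $\chi$-eigensheaf. For $\ell=3$, this holds for at least one of the two characters. Indeed, if $b_1$ branch points have exponent $1$ and $b_2\leq b_1$ have exponent $2$, they can be partitioned into $b_2+(b_1-b_2)/3=\deg L$ blocks. So for $p\equiv2\bmod3$, every component of every $p$-rank stratum of cyclic triple covers has the expected dimension, for any base genus and any inertia type.
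\end{remark}

For $\ell\geq5$, such a partition need not exist, and Proposition \ref{Pupper} then gives only an upper bound. We leave the following open.

\begin{question}
Consider a component of the moduli space of $\ZZ/\ell$-covers with base genus $h$ and an arbitrary inertia type. Let $f'_{\max}$ be its generic Hasse--Witt invariant. Is every non-empty stratum with invariants $(f,f')$ pure of codimension $(h-f)+(f'_{\max}-f')$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba and P. Griffiths, {\it Geometry of algebraic curves II}, Springer, 2011.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\it Geometry of algebraic curves I}, Springer, 1985.

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, On the structure of non-Archimedean analytic curves, {\it Contemp. Math.} 605 (2013), 93--121.

\bibitem{BR} J. Bertin and M. Romagny, Champs de Hurwitz, {\it M\'em. Soc. Math. Fr.} 125--126 (2011).

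\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, {\it J. Algebraic Geom.} 22 (2013), 201--248.

\bibitem{B} I. Bouw, The $p$-rank of ramified covers of curves, {\it Compositio Math.} 126 (2001), 295--322.

\bibitem{CEG} T. O. Celik, Y. Elias, B. G\"une\c s, R. Newton, E. Ozman, R. Pries and L. Thomas, Non-ordinary curves with a Prym variety of low $p$-rank, in {\it Women in Numbers Europe II}, Springer, 2018; arXiv:1708.03652.

\bibitem{CDG} K. Chang, D. Dragutinovi\'c, S. R. Groen, Y. Lin, N. Pacheco-Tallaj and D. Singhal, The $p$-rank stratification of the moduli space of double covers of a fixed elliptic curve, arXiv:2502.09540.

\bibitem{D} S. Diaz, A bound on the dimensions of complete subvarieties of $\CM_g$, {\it Duke Math. J.} 51 (1984), 405--408.

\bibitem{Do} R. Donagi, The fibers of the Prym map, {\it Contemp. Math.} 136 (1992), 55--125.

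\bibitem{FVdG} C. Faber and G. van der Geer, Complete subvarieties of moduli spaces and the Prym map, {\it J. Reine Angew. Math.} 573 (2004), 117--137.

\bibitem{FL} M. Fulger and B. Lehmann, Zariski decompositions of numerical cycle classes, {\it J. Algebraic Geom.} 26 (2017), 43--106.

\bibitem{vdG} G. van der Geer, Cycles on the moduli space of abelian varieties, in {\it Moduli of curves and abelian varieties}, Vieweg, 1999, 65--89.

\bibitem{GP} D. Glass and R. Pries, Hyperelliptic curves with prescribed $p$-torsion, {\it Manuscripta Math.} 117 (2005), 299--317.

\bibitem{I} J. Igusa, Class number of a definite quaternion with prime discriminant, {\it Proc. Nat. Acad. Sci. U.S.A.} 44 (1958), 312--314.

\bibitem{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, {\it Publ. Math. IH\'ES} 83 (1996), 51--93.

\bibitem{Ka} E. Kani, Bounds on the number of non-rational subfields of a function field, {\it Invent. Math.} 85 (1986), 185--198.

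\bibitem{Ke} S. Keel, Basepoint freeness for nef and big line bundles in positive characteristic, {\it Ann. of Math.} 149 (1999), 253--286.

\bibitem{L} E. Looijenga, On the tautological ring of $\CM_g$, {\it Invent. Math.} 121 (1995), 411--419.

\bibitem{NO} P. Norman and F. Oort, Moduli of abelian varieties, {\it Ann. of Math.} 112 (1980), 413--439.

\bibitem{OP} E. Ozman and R. Pries, Ordinary and almost ordinary Prym varieties, {\it Asian J. Math.} 23 (2019); arXiv:1502.05959.

\bibitem{OPW} E. Ozman, R. Pries and C. Weir, The boundary of the $p$-rank $0$ stratum of the moduli space of cyclic covers of the projective line, {\it Nagoya Math. J.} 248 (2022).

\end{thebibliography}

\end{document}
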